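\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
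\newcommand{\ord}{\operatorname{ord}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Automorphic forms nearly holomorphic at one real place]{Automorphic forms on $\mathrm{Sp}_{2n}$ nearly holomorphic at one real place, with arbitrary infinitesimal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field and $S$ a non-empty set of real places. We decompose the space of automorphic forms on $\Sp_{2n}(\bbA_F)$ that are nearly holomorphic at $S$, as a representation of the adele group. Nothing is assumed about the infinitesimal character or about the other places. The residual part is determined at every level, in terms of local data and the order of a standard $L$-function. As applications, we find the image of the Siegel operator in small weights and give a criterion for a constituent to consist of theta series.
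\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to remove the hypotheses from the main theorem of Horinaga \cite{H2}. That theorem identifies the nearly holomorphic Hilbert--Siegel automorphic forms of a given cuspidal support with an induced representation, in the range where Klingen Eisenstein series converge absolutely. Several results are known outside this range. The group $\SL_2$ over a totally real field is treated completely in \cite{H1}. The $(\frakg,K)$-modules that occur are classified in \cite{PSS} for $\Sp_4$ over $\bbQ$, and in \cite{H3} for Hilbert--Siegel forms. Holomorphic forms of level one and small weight over $\bbQ$ were studied by Weissauer \cite{We}, and Siegel Eisenstein series by Shimura \cite{Sh} and Kudla--Rallis \cite{KR}.

All the structure theorems just quoted concern forms that are nearly holomorphic at every archimedean place. We show that one place is enough, and we allow every infinitesimal character. The base field may have complex places, and the components at the remaining archimedean places are arbitrary.

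Some notation is needed for the statements. Let $F$ be a number field with adele ring $\bbA$, let $S\neq\emptyset$ be a set of real places, and put $G_n=\Sp_{2n}/F$. At a real place $v$ the complexified Lie algebra is $\mathfrak{k}_v+\frakp_{+,v}+\frakp_{-,v}$. Let $V_\lambda$ be the representation of $\rmU(n)$ of highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, and let $L(\lambda)$ be the irreducible module whose $\frakp_-$-invariants are $V_\lambda$. Put
\[
\calN_S(G_n)=\{\text{automorphic forms on $G_n(\bbA)$ that are $\frakp_{-,v}$-finite for all $v\in S$}\}.
\]
A vector killed by these $\frakp_{-,v}$ is called \emph{$S$-holomorphic}. A superscript $S$ denotes the component away from $S$. At archimedean places, representations are $(\frakg,K)$-modules.

Write $n=i+r$. Let $P=P_{i,n}$ and $Q=Q_{i,n}$ be the standard parabolic subgroups with Levi subgroups $\GL_i\times G_r$ and $\GL_1^i\times G_r$. We use $\times$ and $\rtimes$ for normalized induction. A triple $(k,\mu,\pi)$ is called \emph{admissible} if, for all $v\in S$,
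\begin{itemize}
\item $\pi$ is an irreducible cuspidal representation of $G_r(\bbA)$ with $\pi_v\cong L(\omega_v)$;
\item $k$ is an integer with $k\le\omega_{r,v}$ (no inequality if $r=0$);
\item $\mu$ is a Hecke character with $\mu_v=\sgn^k$.
\end{itemize}
As in \cite{H2}, we realize $\pi$ on its whole isotypic component in the space of cusp forms. Set
\begin{gather*}
I_n(s,\mu,\pi)=(\mu|\cdot|^s\circ{\det}_{\GL_i})\rtimes\pi,\qquad s_k=k-\tfrac{n+r+1}2,\qquad k^*=n+r+1-k,\\
\lambda_v=(\omega_v,k,\dots,k)\in\bbZ^n,\qquad L_{n,k}=\boxtimes_{v\in S}L(\lambda_v).
\end{gather*}
For $n>r$, let $\calN_n(k,\mu,\pi)$ be the space of $\varphi\in\calN_S(G_n)$ that are concentrated on $Q$ and satisfy
\[
\varphi_P\in\begin{cases}I_n(s_k,\mu,\pi)+I_n(-s_k,\mu^{-1},\pi)&\text{if }s_k\ge0,\\ I_n(s_k,\mu,\pi)&\text{if }s_k<0.\end{cases}
\]
We put $\calN_r(k,\mu,\pi)=\pi$, and we attach the zero space to a triple that is not admissible. The space $\calN_S(G_n)$ is a direct sum of its cuspidal part and spaces $\calN_n(k,\mu,\pi)$ (Proposition \ref{decomp}).

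\begin{thm}[Theorem \ref{main}]
Let $(k,\mu,\pi)$ be admissible, $n>r$, and $I^S=I_n^S(s_k,\mu,\pi)$.
\begin{enumerate}
\item If $s_k>0$, then
\[
\calN_n(k,\mu,\pi)\cong(L_{n,k}\otimes I^S)\oplus\calN_n(k^*,\mu^{-1},\pi),
\]
except possibly when $\#S=1$, $\mu^2=1$ and $s_k\in\{\frac12,1\}$. In that case the direct sum is replaced by an explicit extension if $s_k=1$, and $I^S$ is replaced by the common kernel of two explicit operators if $s_k=\frac12$.
\item If $s_k=0$, then $\calN_n(k,\mu,\pi)$ is $L_{n,k}\otimes I^S$ for $\mu^2\ne1$. For $\mu^2=1$ it is the subspace of $L_{n,k}\otimes I^S$ fixed by the standard intertwining operator.
\item If $s_k<0$, then $\calN_n(k,\mu,\pi)$ is generated by residues of Klingen Eisenstein series at simple poles. It vanishes unless $\mu^2=1$.
\end{enumerate}
\end{thm}

\begin{rem}
The theorem of \cite{H2} is the case where $S$ contains all archimedean places and $k>n+r+1$. Then $k^*<0$, so $L_{n,k^*}$ is not unitary and the second summand in (1) vanishes. The exceptional role of $F=\bbQ$ in \cite{H1,H3} turns out to be the role of $\#S=1$. Only values and first residues of Eisenstein series are needed, in agreement with \cite[Conjecture A.2]{H1}.
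\end{rem}

The spaces in (3) can be computed by increasing $n$ one step at a time. We state the result here for Hilbert--Siegel forms, where it gives the decomposition into irreducible representations.

\begin{thm}[Theorem \ref{tower}]
Assume that $S$ contains all archimedean places, $\mu^2=1$, $n\ge r$ and $2k\le n+r+1$. Put $x=n+1-k$ and $\chi=\mu|\cdot|^{-x}$, and decompose $\calN_n(k,\mu,\pi)=\bigoplus\Pi$ into irreducible representations. For a finite place $w$, let $d_w$ be the largest $d$ such that $\Pi_w$ embeds in a representation $\chi_w^{\times d}\rtimes\tau$. Then
\[
\calN_{n+1}(k,\mu,\pi)\cong\bigoplus_\Pi\ L_{n+1,k}\otimes\bigotimes_{w<\infty}\soc(\chi_w\rtimes\Pi_w).
\]
The sum is over those $\Pi$ which, for all large finite sets $T$ of places, satisfy
\[
\ord_{y=x}\frac{L^T(y,\pi\times\mu)}{L^T(y+1,\pi\times\mu)}=\sum_{w\in T\setminus S}d_w-\delta_{n,r}\qquad(\text{Kronecker's }\delta).
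\]
These $\Pi$ span the image of the Siegel operator on $\calN_{n+1}(k,\mu,\pi)$.
\end{thm}

Finally, we extend the description of weight one in \cite{H1} by theta series.

\begin{cor}[Corollary \ref{theta}]
Let $F$ and $S$ be arbitrary, $\mu^2=1$, $n>r$ and $s_k\le0$. Suppose $L^T(n+1-k,\pi\times\mu)\ne0$. Then every irreducible subspace of $\calN_n(k,\mu,\pi)$ that is unramified outside $T$ is a theta lift from a quadratic space of dimension $2k$, positive definite at $S$.
\end{cor}

Several ideas come from earlier work. Weissauer \cite{We} used the positivity of a Laplacian to control Klingen Eisenstein series, and reached theta series by lifting to large degree. Induction through the constant term along $P_{1,n}$ is familiar from Siegel Eisenstein series \cite{KR}. Criteria for theta series in terms of $L$-functions go back to B\"ocherer \cite{Bo}; see also \cite{KR,Mo1}. M\oe glin \cite{Mo2} studies residues of Eisenstein series by means of Arthur parameters, which we do not use. Our main tool is the exact eigenvalue of an archimedean intertwining operator on one vector-valued $K$-type (Proposition \ref{cfn}). It allows a single real place to control the poles coming from all the others.

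\section{Fourier coefficients and constant terms of nearly holomorphic automorphic forms}

Put $\bfm(a)=\mathrm{diag}(a,{}^ta^{-1})$ for $a\in\GL_n$, and $\mathbf n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ for symmetric $b$. We fix an additive character of $F\backslash\bbA$ that equals $\mathbf e(x)=e^{2\pi\sqrt{-1}x}$ at the real places.

\begin{prop}\label{inv}
Let $\varphi\in\calN_S(G_n)$, $v\in S$ and $1\le j\le n$.
\begin{enumerate}
\item The constant term $\varphi_{P_{j,n}}$ is left $\SL_j(\bbA)$-invariant. In particular $\varphi_{P_{j,n}}=\varphi_{Q_{j,n}}$.
\item For every $g$, the function $a\mapsto\varphi_{P_{j,n}}(\bfm(\mathrm{diag}(a,1,\dots,1))g)$ on $F_v^\times$ is a Laurent polynomial.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_h$ be the Fourier coefficient of $\varphi$ along the Siegel unipotent radical at a symmetric matrix $h$ over $F$. Fix $g^v$ with trivial component at $v$. The functions $g_v\mapsto W_h(g_vg^v)$, formed for the $K_v$-translates of $\varphi$, correspond to a vector-valued nearly holomorphic function of $z$ in the Siegel upper half space. This is a polynomial of bounded degree in $(\im z)^{-1}$, with uniquely determined holomorphic coefficients \cite[\S13]{Sh}. Equivariance under real translations makes the coefficients constant multiples of $\mathbf e(\tr hz)$. Hence
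\[
W_h(\mathbf n(b)\bfm(a)\kappa g^v)=p(a)\,\mathbf e\bigl(\tr h(b+\sqrt{-1}\,a\,{}^ta)\bigr),\qquad\kappa\in K_v,
\]
where $p$ lies in a finite-dimensional space of regular functions on $\GL_n$ that is independent of $h$, $\kappa$ and $g^v$. So for every $g$, the function $a\mapsto W_h(\bfm(a)g)$ is regular of bounded degree on the stabilizer of $h$ in $\GL_n(F_v)$.

Suppose that the first $j$ rows of $h$ vanish. For $l\le j$ and $m\ne l$, the elementary matrices $e(x)=1+xE_{lm}$ stabilize $h$. The function $x\mapsto W_h(\bfm(e(x))g)$ is continuous on the compact group $F\backslash\bbA$ and polynomial on each coset of $F_v$. It is therefore constant on these cosets. Since $F+F_v$ is dense in $\bbA$, it is constant.

The matrices $e(x)$ generate $\SL_j(\bbA)$ and the adelic points of the unipotent radical of $P_{j,n}\cap\GL_n$. It follows that $\varphi_{P_{j,n}}$ is the sum of these $W_h$, which gives both assertions.
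\end{proof}

When $S$ contains all archimedean places, (1) is proved in \cite{H2} by the Borel density theorem.

\section{A $K$-type of multiplicity one in certain parabolic inductions of $\Sp_{2n}(\bbR)$}

In this section all groups are real. Identify $\bbR^{2n}$ with $\bbC^n$ so that $K=\rmU(n)$ and $\frakp_+\cong V_{(2,0,\dots,0)}$. The group $G_r$ acts on the last $r$ coordinates. If $g$ has Levi component $(a,h)$ in the Iwasawa decomposition for $P$, put $t(g)=\log|\det a|$. The same notation will be used on the adele group.

\subsection{Highest weight submodules}

Fix a unitary module $L(\omega)$ of $G_r$ and an integer $k\le\omega_r$, and put $\lambda=(\omega,k,\dots,k)$. For $x\in\bbC^i$ let
\[
I(x)=\sgn^k|\cdot|^{x_1}\times\dots\times\sgn^k|\cdot|^{x_i}\rtimes L(\omega).
\]
Let $I_n(s)=(\sgn^k|\cdot|^s\circ\det)\rtimes L(\omega)$. It is a submodule of $I(s-\frac{i-1}2,\dots,s+\frac{i-1}2)$.

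The largest weight of the center of $\rmU(r)$ on $V_\lambda$ is $\sum\omega_j$. Its weight space is the irreducible $\rmU(i)\times\rmU(r)$-module $\det^k\boxtimes V_\omega$. Let $p\colon V_\lambda\to V_\omega$ be the projection onto this space. On $L(\omega)$ the same weight is the smallest one, and its weight space is $V_\omega$. By Frobenius reciprocity, \emph{$V_\lambda$ occurs exactly once in $I(x)$ and in $I_n(s)$}. It is realized by the functions
\[
\phi_{x,u}(\kappa)=p(\kappa u),\qquad u\in V_\lambda,\ \kappa\in K.
\]
The map $p$ factors through the analogous projection for $\rmU(1)\times\rmU(n-1)$. Hence the restriction of $\phi_{x,u}$ to $G_{n-1}$ is a function of the same kind.

\begin{prop}\label{local}
Let $\xi$ be a character of $\bbR^\times$ and $\pi_0$ an irreducible unitary module of $G_r$.
\begin{enumerate}
\item The module $(\xi\circ\det)\rtimes\pi_0$ has a non-zero $\frakp_-$-finite vector if and only if $\pi_0=L(\omega)$ and $\xi=\sgn^k|\cdot|^{s_k}$ for some $\omega$ and $k\le\omega_r$. Its $\frakp_-$-invariants are then the $K$-type $V_\lambda$, and they generate $L(\lambda)$.
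\item If $s_k\ge0$, the $\frakp_-$-finite part of $I_n(s_k)$ is $L(\lambda)$.
\item The $K$-type $V_\lambda$ of $I_n(s_k-2)$ is $\frakp_-$-finite.
\end{enumerate}
\end{prop}

\begin{proof}
The values on $K$ of a $\frakp_-$-finite vector are $\frakp_-$-finite vectors of $\pi_0$. So $\pi_0$ must be some $L(\omega)$, and (1) is then \cite[Theorem 1.1]{H2}.

Let $X$ be the $\frakp_-$-finite part of $I_n(s_k)$. The projection $X\to V_\lambda$ induces a map $X\to\mathrm{Hom}(\mathcal U(\frakp_-),V_\lambda)$. Its kernel is $\frakp_-$-stable and has no invariants, so it is zero. Thus the $K$-multiplicities of $X$ are at most those of the generalized Verma module of weight $\lambda$. By the formula for the first reduction point \cite{EHW}, that module is irreducible if $k>n-(i+1)/2$, that is, if $s_k>-1$. This proves (2).

For (3), the vectors in question are $e^{-2t}$ times the $\frakp_-$-invariants of $I_n(s_k)$. The function $e^{-2t}$ is a minor of $(\im z)^{-1}$, so it is $\frakp_-$-finite.
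\end{proof}

Take an orthonormal basis $\{Y_j\}$ of $\frakp_-$ and put $\Delta=-\sum_j\overline Y_jY_j$. This is a linear combination of the Casimir elements of $\frakg$ and $\mathfrak k$. After scaling, it acts by $|\lambda-(1,\dots,n)|^2-|\Lambda|^2$ on the $K$-type $V_\lambda$ of a module with infinitesimal character $\Lambda$. In particular,
\begin{equation}\label{cas}
\Delta=i\,(s_k^2-s^2)\quad\text{on the $K$-type $V_\lambda$ of }I_n(s).
\end{equation}
A square-integrable automorphic form $\varphi$ satisfies $\langle\Delta\varphi,\varphi\rangle=\sum_j\|Y_j\varphi\|^2$.

\subsection{Intertwining operators}

By multiplicity one, the standard intertwining operator attached to a signed permutation $w$ sends $\phi_{x,u}$ to a multiple of $\phi_{wx,u}$. Put $\Gamma_\bbR(s)=\pi^{-s/2}\Gamma(s/2)$.

\begin{prop}\label{cfn}
For the transposition of $x_j$ and $x_{j+1}$, this multiple is $\Gamma_\bbR(x_j-x_{j+1})/\Gamma_\bbR(x_j-x_{j+1}+1)$. For the sign change of $x_i$ it is $c_k(x_i)$, where
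\[
c_k(x)=C\,\frac{(\sqrt{-1})^k\,2^{-x}\,\Gamma(x)}{\Gamma\bigl(\frac{x+1+k-r}2\bigr)\Gamma\bigl(\frac{x+1-k+r}2\bigr)}\prod_{j=1}^r\frac1{x+\omega_j-j}
\]
and $C\ne0$ is independent of $k$ and $x$.
\end{prop}

\begin{proof}
The restriction of $\phi_{x,u}$ to $\SL_i(\bbR)$ is spherical, which gives the first assertion. For the second we may take $i=1$ and $x$ large. We write $\doteq$ for equality up to a non-zero factor independent of $k$ and $x$.

Let $w$ be multiplication of the first coordinate by $\sqrt{-1}$. Almost every $\kappa\in K$ can be written $n_1(a,h)wn_2$, with $n_1,n_2$ in the unipotent radical of $P$. Changing variables from $n_2$ to $\kappa$ in the intertwining integral and taking the trace on $V_\omega$ gives
\[
c_k(x)\doteq\int_K\sgn(a)^k|a|^{n-x}\,\tr\bigl(\mathrm{pr}\circ h^{-1}\circ p\circ\kappa\mid V_\omega\bigr)\,d\kappa .
\]
Here $\mathrm{pr}$ is the orthogonal projection of $L(\omega)$ onto $V_\omega$. If $\alpha$ is the upper left entry of $\kappa$, then $a^{-1}=\im\alpha$.

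Suppose $r\ge1$. The integrand is bi-invariant under $\rmU(r)$. We may therefore take
\[
\kappa=\begin{pmatrix}\alpha&\beta\\-\beta&\bar\alpha\end{pmatrix}\oplus1_{r-1},\qquad\beta=\sqrt{1-|\alpha|^2},
\]
and integrate over the unit disc with density $(1-|\alpha|^2)^{r-1}$. For $\zeta\in\bbC^r$, the vector $h\zeta$ is the unique element of $\bbC^r$ congruent to $\kappa\zeta$ modulo $\bbR e_1+\bbR\kappa e_1$. So $h$ lies in the copy of $\SL_2(\bbR)$ acting on the second coordinate, where it is
\[
\zeta\longmapsto\bar\alpha\zeta+\beta^2\frac{\im\zeta}{\im\alpha}=\gamma\zeta+\gamma'\bar\zeta,\qquad\gamma=\frac{1-\bar\alpha^2}{\alpha-\bar\alpha}.
\]
A vector of $V_\omega$ of weight $m$ in this coordinate generates the unitary module $L(m)$ of $\SL_2(\bbR)$. Hence $\mathrm{pr}\circ h^{-1}$ multiplies it by $\gamma^{-m}$. Inside $V_\lambda$ the same vector is extremal of weight $(k,m)$ for $\rmU(2)$, so $p\circ\kappa$ multiplies it by $\bar\alpha^{m-k}$. The trace is therefore $\bar\alpha^{-k}\,\mathrm{ch}_\omega(\tau,1,\dots,1)$, where
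\[
\tau=\frac{\bar\alpha(\alpha-\bar\alpha)}{1-\bar\alpha^2},\qquad1-\tau=\frac{1-|\alpha|^2}{1-\bar\alpha^2}.
\]

Put $l_j=\omega_j+r-j$ and $b_j=\prod_{m\ne j}(l_j-l_m)^{-1}$. Weyl's character formula gives $\mathrm{ch}_\omega(\tau,1,\dots,1)\doteq(1-\tau)^{1-r}\sum_jb_j\tau^{l_j}$. Using the symmetry $\alpha\mapsto-\alpha$, we obtain
\[
c_k(x)\doteq\sum_jb_j\int_{|\alpha|<1,\ \im\alpha>0}\Psi_j\,d\alpha\wedge d\bar\alpha,\qquad\Psi_j=(\im\alpha)^{x-n}\bar\alpha^{-k}(1-\bar\alpha^2)^{r-1}\tau^{l_j}.
\]
Now $\partial_\alpha\bigl((\alpha-\bar\alpha)\Psi_j\bigr)=(x-r+l_j)\Psi_j$, so we can apply Stokes' theorem. The real segment contributes nothing, and $\tau=1$ on the arc $\alpha=e^{\sqrt{-1}\theta}$. Thus
\[
c_k(x)\doteq\sum_j\frac{b_j}{x-r+l_j}\int_0^\pi(\sin\theta)^{x-1}e^{\sqrt{-1}(k-r)\theta}\,d\theta .
\]
By partial fractions, the sum is $(-1)^{r-1}\prod_j(x+\omega_j-j)^{-1}$. By Cauchy's beta integral, the integral is
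\[
\frac{\pi\,(\sqrt{-1})^{k-r}\,2^{1-x}\,\Gamma(x)}{\Gamma\bigl(\frac{x+1+k-r}2\bigr)\Gamma\bigl(\frac{x+1-k+r}2\bigr)}.
\]
For $r=0$, the integral over $K$ is already this beta integral.
\end{proof}

\section{Decomposition according to cuspidal supports and Main theorem}

\subsection{Cuspidal supports}

\begin{prop}\label{decomp}
The space $\calN_S(G_n)$ is the direct sum of its cuspidal part and the spaces $\calN_n(k,\mu,\pi)$ with $r<n$. Here, if both $(k,\mu,\pi)$ and $(k^*,\mu^{-1},\pi)$ are admissible, we keep only one of them, with $s_k\ge0$. The map $\varphi\mapsto\varphi_P$ is injective on $\calN_n(k,\mu,\pi)$. If $s_k\ge0$, the component of $\varphi_P$ in $I_n(s_k,\mu,\pi)$ lies in $L_{n,k}\otimes I_n^S(s_k,\mu,\pi)$.
\end{prop}

\begin{proof}
The decomposition by cuspidal supports \cite[III.2.6]{MW} is equivariant, so it restricts to $\calN_S(G_n)$. By Proposition \ref{inv}(1), cuspidal components occur only along the groups $Q_{i,n}$.

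A form $\varphi\in\calN_S(G_n)$ concentrated on $Q=Q_{i,n}$ is determined by $\varphi_Q=\varphi_P$. By \cite[I.3.2]{MW} and the $\SL_i(\bbA)$-invariance, $\varphi_P=\sum_jt^jf_j$, where each $f_j$ lies in a finite sum of spaces $(\xi\circ\det)\rtimes\pi$ with $\pi$ cuspidal. Proposition \ref{inv}(2) shows that $f_j=0$ for $j>0$.

Apply Proposition \ref{local}(1) to a pair $(\xi,\pi)$ that occurs, at every $v\in S$. The integer $k$ does not depend on $v$, because $|\xi|$ is a power of the idele norm. So $\xi=\mu|\cdot|^{s_k}$ with $(k,\mu,\pi)$ admissible. The corresponding cuspidal datum is
\[
\mu|\cdot|^{k-n}\boxtimes\mu|\cdot|^{k-n+1}\boxtimes\dots\boxtimes\mu|\cdot|^{k-r-1}\boxtimes\pi .
\]
Comparing the exponents of largest absolute value, we see that the only other triple with a conjugate datum is $(k^*,\mu^{-1},\pi)$. The last assertion is Proposition \ref{local}(2).
\end{proof}

\subsection{Intertwining operators}

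Fix an admissible triple $(k,\mu,\pi)$. For integers $A\le B+1$, put $j=B-A+1$ and
\[
I_{A,B}(z)=I_{r+j}\bigl(\tfrac{A+B}2+z,\mu,\pi\bigr)\subset\mu|\cdot|^{A+z}\times\mu|\cdot|^{A+1+z}\times\dots\times\mu|\cdot|^{B+z}\rtimes\pi .
\]
For $j=0$ this is $\pi$. We say that a vector has \emph{weight $k$} if its $K_v$-type is $V_{(\omega_v,k,\dots,k)}$ for all $v\in S$. Such vectors are sums of tensors $u\otimes f$, where $u$ stands for $\bigotimes_{v\in S}\phi_{x,u_v}$ and $f$ is the component away from $S$.

An operator on representations of $G_m$ also acts on the representations parabolically induced from them, and we keep the same symbol for it. For $j\ge1$ we have $I_{A,B}(z)\subset\mu|\cdot|^{A+z}\rtimes I_{A+1,B}(z)$. Let
\[
U_{A,B}\colon I_{A,B}(z)\longrightarrow\mu^{-1}|\cdot|^{-B-z}\rtimes I_{A,B-1}(z)
\]
be the standard intertwining operator for $(x_1,\dots,x_j)\mapsto(-x_j,x_1,\dots,x_{j-1})$, and let $U^S_{A,B}$ be its factor away from $S$. Both are meromorphic in $z$.

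Let $M(s)\colon I_n(s,\mu,\pi)\to I_n(-s,\mu^{-1},\pi)$ be the standard intertwining operator. It is regular at $s=0$, and $M(0)^2=1$ \cite[VI.2.1]{MW}. If $\mu^2=1$, it acts on vectors of weight $k$ by $u\otimes f\mapsto u\otimes\varepsilon_kf$ for an involution $\varepsilon_k$.

Suppose $\mu^2=1$, $n>r$ and $s_k\ne0$. Define $A,B$ by $A+B=2|s_k|$ and $B-A+1=i$. Extending vectors to standard sections, we define a map on $I_n^S(|s_k|,\mu,\pi)$ by
\begin{equation}\label{R}
R_{n,k}=\begin{cases}\Res_{z=0}U^S_{A,A}\,U^S_{A,A+1}\cdots U^S_{A,B}&\text{if }A\ge1,\\[2pt]
(1+\varepsilon_k)\Res_{z=0}U^S_{A,1-A}\,U^S_{A,2-A}\cdots U^S_{A,B}&\text{if }A\le0.\end{cases}
\end{equation}
In the second line, $\varepsilon_k$ is the involution of $I^S_{A,-A}(0)$.

\subsection{Main theorem}

\begin{thm}\label{main}
Let $(k,\mu,\pi)$ be admissible and $n>r$. Put $\calN=\calN_n(k,\mu,\pi)$, $L=L_{n,k}$ and $I^S=I_n^S(s_k,\mu,\pi)$.
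\begin{enumerate}
\item Let $s_k<0$. Then $\calN=0$ if $\mu^2\ne1$, and $\calN\cong L\otimes\im R_{n,k}$ if $\mu^2=1$. The space $\calN$ is square-integrable. It is generated by the residues at $s=-s_k$ of the Eisenstein series of weight $k$ attached to $I_n(s,\mu,\pi)$, whose poles there are at most simple.
\item Let $s_k=0$. Then $\calN\cong L\otimes I^S$ if $\mu^2\ne1$, and $\calN\cong L\otimes\ker(1-\varepsilon_k)$ if $\mu^2=1$.
\item Let $s_k>0$. If $\mu^2\ne1$, or $\#S\ge2$, or $s_k\ge\frac32$, then
\[
\calN\cong(L\otimes I^S)\oplus\calN_n(k^*,\mu^{-1},\pi).
\]
\item Let $s_k=1$, $\mu^2=1$ and $\#S=1$. Put $J=\im R_{n,k}$. There is an exact sequence
\[
0\longrightarrow L_{n,k-2}\otimes J\longrightarrow\calN\longrightarrow L\otimes I^S\longrightarrow0 .
\]
A vector $u\otimes f\neq0$ of weight $k$ lifts to an $S$-holomorphic form if and only if $R_{n,k}f=0$. If $J\ne0$, the sequence is the pull-back along $R_{n,k}$ of $X\otimes J$, where $X$ is a non-split extension of $L$ by $L_{n,k-2}$.
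\item Let $s_k=\frac12$, $\mu^2=1$ and $\#S=1$. Then
\[
\calN\cong L\otimes\{f\in I^S\mid R_{n-1,k}f=0,\ R_{n,k}f=0\}.
\]
\end{enumerate}
\end{thm}

The proof is given in \S\ref{pf}. All the maps are induced by the constant term.

\section{Poles of Eisenstein series of Klingen type}

\subsection{Constant terms}

Let $E_{A,B}(f)$ be the Eisenstein series of a section $f$ of $I_{A,B}(z)$. If $A=B+1$, it is $f$ itself. Its Laurent coefficients are concentrated on $Q$, so they are determined by their constant terms along $P_1=P_{1,r+j}$. For $A\le B$ we have
\begin{equation}\label{rec}
E_{A,B}(f)_{P_1}=E_{A+1,B}(f)+E_{A,B-1}(U_{A,B}f).
\end{equation}
Indeed, in the usual unfolding (cf.\ \cite[II.1.7]{MW}) these terms come from the closed and the open double coset. The remaining coset, present when $r>0$, contributes zero because $\pi$ is cuspidal.

Iterating \eqref{rec} expresses $E_{A,B}(f)_Q$ as a sum of $2^j$ terms. Their real exponents at $z=0$ are obtained as follows. Remove the entries of $A,A+1,\dots,B$ one at a time, from either end. Record $x$ when $x$ is removed on the left, and $-x$ when it is removed on the right. If $q$ of the first $p$ removals are on the right, the first $p$ entries of the exponent have sum
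\begin{equation}\label{sum}
pA+\tfrac12p(p-1)-q(A+B+p-q).
\end{equation}
A form is square-integrable if all these sums are negative for all of its exponents \cite[I.4.11]{MW}.

Suppose $A+B=0$. Then $E_{A,B}$ is regular at $z=0$, and there $E_{A,B}(f)=E_{A,B}(M(0)f)$ \cite[VI.2.1]{MW}. Only the two terms with all removals on one side have exponent $(A,\dots,B)$, and their sum is $f+M(0)f$. Hence, at $z=0$,
\begin{equation}\label{zero}
E_{A,-A}(f)=0\iff f+M(0)f=0 .
\end{equation}
If $f$ is $\frakp_{-,v}$-finite for all $v\in S$, then so is $E_{A,-A}(f)$. In that case Proposition \ref{decomp} excludes all other exponents, and
\begin{equation}\label{two}
E_{A,-A}(f)_Q=f+M(0)f .
\end{equation}

\subsection{Orders of poles}

Let $\ell$ be the largest integer with $\ell\le\min(k,r+1)$ and $\ell\equiv k\bmod 2$. Put
\[
x_0=r+1-\ell,\qquad Z=\{k-r-1,\ k-r-3,\ \dots\}\cap\bbZ_{>0}.
\]
Thus $x_0=r+1-k$ if $k\le r$. If $k>r$, then $x_0$ is $1$ or $0$ according as $k-r$ is even or odd. Let $M_1(x)$ be the standard intertwining operator on $\mu|\cdot|^x\rtimes\pi$.

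\begin{lem}\label{rank1}
Let $x\ge x_0$ be a positive real number. Then $M_1^S$ has at most a simple pole at $x$. It is regular there unless $x=x_0$ and $\mu^2=1$.
\end{lem}

\begin{proof}
We use sections of weight $\ell$. By Proposition \ref{cfn}, the factors $c_\ell(x)$ at $S$ are finite and non-zero. So $M_1^S$ has the same order at $x$ as $M_1$ has on these sections.

This is the case of a cuspidal datum on a maximal parabolic subgroup. A pole is therefore simple, forces $\mu^2=1$, and yields a square-integrable residue $\varphi\ne0$ of weight $\ell$ \cite[IV.3.11]{MW}. By \eqref{cas}, $0\le\langle\Delta\varphi,\varphi\rangle=(x_0^2-x^2)\|\varphi\|^2$. Hence $x=x_0$.
\end{proof}

From now on, poles and regularity refer to the point $z=0$.

\begin{lem}\label{U}
Let $A\le B$, $A+B\ge1$ and $B\ge x_0$.
\begin{enumerate}
\item On vectors of weight $k$ we have $U_{A,B}=c_{A,B}(z)U^S_{A,B}$ with a regular scalar function $c_{A,B}$. It has a zero of order $\#S$ if $B\in Z$, and no zero otherwise.
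\item If $\mu^2\ne1$, then $U^S_{A,B}$ is regular. In general, the order of its pole is at most the number of true equalities among $B=x_0$ and $A+B=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U_{A,B}=D\circ M_1(B+z)$. Here $D$ is a product of $\GL_2$-operators with parameters $y+B+2z$, for $A\le y<B$. These parameters have positive real part, so the local factors of $D$ converge. Assertion (1) now follows from Proposition \ref{cfn}.

Outside a finite set $T$, the factors of $D$ multiply to
\[
L^T(A+B+2z,\mu^2)/L^T(2B+2z,\mu^2).
\]
Together with Lemma \ref{rank1}, this gives (2).
\end{proof}

\begin{prop}\label{poles}
Assume $A+B\ge0$ and $r+1-k\le A\le B+1$. Let $f$ be a regular section of $I_{A,B}(z)$ of weight $k$.
\begin{enumerate}
\item $E_{A,B}(f)$ is regular if $\mu^2\ne1$ or $A>x_0$.
\item $E_{A,B}(f)$ has at most a simple pole. So does $E_{A,B-1}(U^S_{A,B}f)$, if $A\le B$ and $A+B\ge1$.
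\item $E_{A,B}(f)$ is regular if $Z$ meets the interval $[1-A,B]$.
\end{enumerate}
\end{prop}

\begin{proof}
We use \eqref{rec} and induction on $B-A$. The series is regular if $A=B+1$ or $A+B=0$. In all other cases Lemma \ref{U} applies, and both $(A+1,B)$ and $(A,B-1)$ satisfy our assumptions. This gives (1) at once.

For (2), it suffices to prove the second statement. If $U^S_{A,B}$ is regular, it follows by induction. If not, then $A+B=1$ or $A=B$, so $E_{A,B-1}$ is regular. We are then done unless $U^S_{A,B}$ has a double pole. A double pole requires $(A,B)=(0,1)$, $\mu^2=1$, $k>r$ and $k\equiv r\bmod2$.

In that case take $f=u\otimes f'$, and let $f_{-2}$ be the coefficient of $z^{-2}$ in $U^S_{0,1}f'$. By \eqref{zero} we must show that $\varepsilon_kf_{-2}=-f_{-2}$. Proposition \ref{cfn} gives $c_k(x)/c_r(x)\to1$ as $x\to0$. Hence $\varepsilon_k=\varepsilon_r$ on $I^S_{0,0}(0)$, and we may replace the weight $k$ by $r$.

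In weight $r$ we have $c_{0,1}(0)\ne0$. Write $E_{0,1}(u\otimes f')=z^{-2}\psi_2+z^{-1}\psi_1+\cdots$; it is enough to show that $\psi_2=0$. By \eqref{cas}, $\Delta$ acts on this series by $4-2z-2z^2$. Therefore
\[
(\Delta-4)\psi_2=0,\qquad(\Delta-4)\psi_1=-2\psi_2 .
\]
By \eqref{rec}, the only possible exponent of $\psi_2$ is $(-1,0)$, and those of $\psi_1$ are $(-1,0)$ and $(0,-1)$. So any derivative of $\psi_1$ times any derivative of $\psi_2$ is integrable \cite[I.4.1]{MW}. Integration by parts gives $-2\|\psi_2\|^2=\langle\psi_1,(\Delta-4)\psi_2\rangle=0$, and (2) follows.

For (3), let $x\in Z\cap[1-A,B]$. Then $k>r$ and $x_0\le1$, so by (1) we may assume $A\le1$. The first term of \eqref{rec} is regular by induction. If $x=B$, the second term is regular by (2) and Lemma \ref{U}(1). If $x<B$, then $A+B\ge2$ and $B\ge2$. So $U_{A,B}$ is regular, and the induction hypothesis applies to $(A,B-1)$.
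\end{proof}

\subsection{Residues}

\begin{prop}\label{res}
Let $\mu^2=1$, $A\le B$ and $A+B\ge1$. Assume that either
\[
\text{(a)}\ \ A=r+1-k,\qquad\text{or}\qquad\text{(b)}\ \ A=r+3-k\le0\ \text{ and }\ B=1-A .
\]
Let $R$ be the right-hand side of \eqref{R} for this pair $(A,B)$. Then there is $c\ne0$ such that, in weight $k$,
\[
\bigl(\Res_{z=0}E_{A,B}(u\otimes f)\bigr)_Q=c\,u\otimes Rf .
\]
The right-hand side has exponent $(-B,\dots,-A)$. In case (b), $\varepsilon_k=\varepsilon_{k-2}$ on $I^S_{A,-A}(0)$.
\end{prop}

\begin{proof}
Put $b=\max(A,1-A)$ and let $b\le x\le B$. If $A\ge0$, then $A=x_0$. If $A<0$, then $-A\in Z$. In both cases $E_{A+1,x}$ is regular by Proposition \ref{poles}. Also $x\notin Z$. By Lemma \ref{U}, the operator $U^S_{A,x}$ is regular for $x>b$, and has at most a simple pole for $x=b$.

Apply \eqref{rec} for $x=B,B-1,\dots,b$. Each time, only the second term contributes to the residue. If $A\ge1$, this proves the formula. If $A\le0$, we are left with $E_{A,-A}$ at $z=0$, applied to $c\,u\otimes\Res_{z=0}U^S_{A,b}\cdots U^S_{A,B}f$.

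In case (a), the vectors of weight $k$ in $I_{A,-A}(0)$ are $S$-holomorphic. In case (b), Proposition \ref{local}(2) and (3) place their $S$-components in the irreducible module generated by weight $k-2$. This also shows that $\varepsilon_k=\varepsilon_{k-2}$. In both cases \eqref{two} applies and gives the formula.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

We now write $E(s,f)$ for the Eisenstein series of a section of $I_n(s,\mu^{\pm1},\pi)$. The operators $\Delta$ and $Y_j$ are taken at a fixed place $v\in S$.

\subsection{A boundary term}

The following form of the Maass--Selberg argument will show that Eisenstein series exhaust $\calN$ when $s_k\le0$.

\begin{lem}\label{green}
Let $s_0=-s_k\ge0$, and let $\varphi\in\calN$ be non-zero and $S$-holomorphic. Put $q(t)=e^{2s_0t}$ if $s_0>0$, and $q(t)=2t$ if $s_0=0$. Let $\psi$ be a Laurent coefficient of $E(s,e^{(s+s_0)t}\varphi_P)$ at $s=s_0$. Assume that
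\begin{itemize}
\item the part of $\psi_P$ with central exponent $s_0$ is $q(t)\varphi_P$ plus an $S$-holomorphic function;
\item $\Delta\psi$ is square-integrable.
\end{itemize}
Then $\langle\Delta\psi,\varphi\rangle<0$.
\end{lem}

\begin{proof}
Let $P_0$ be the Borel subgroup, with modulus $\delta_0$ and logarithmic height $H=(H_1,\dots,H_n)$. Thus $t=H_1+\dots+H_i$. Put $H_{n+1}=0$. Let $\frakS\subset P_0(F)\backslash G_n(\bbA)$ be the set where $H_p-H_{p+1}\ge-c$ for all $p$, with $c$ large. It maps onto $G_n(F)\backslash G_n(\bbA)$, and the cardinality $m(g)$ of the fiber through $g$ is bounded. Put
\[
\nu=\sum_{p<i}|H_p-H_{p+1}|+\sum_{p>i}|H_p| .
\]

Let $(A,B)=(r+1-k,n-k)$. The exponent of $\varphi$ is $(-B,\dots,-A)$. Add to it any exponent of $\psi$. By \eqref{sum}, the $p$-th partial sum of the result is at most $p(p-i)$. Bounding automorphic forms by their cuspidal exponents \cite[I.4.1]{MW}, we get
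\begin{equation}\label{bound}
|Y_j\psi\cdot\varphi|\ll\delta_0\,(1+|H|)^N e^{-\nu}\quad\text{on }\frakS
\end{equation}
for some $N$.

Put $\eta(g)=\max_{\gamma\in G_n(F)}t(\gamma g)$. By reduction theory, $\eta-t$ is bounded on $\frakS$ and vanishes where $H_i-H_{i+1}$ is large. The function $\eta$ is proper on $G_n(F)\backslash G_n(\bbA)$. The sum $\sum_j|Y_jt|^2$ is left $P(\bbA)$-invariant and right $K$-invariant, so it is a positive constant $c_0$. Hence $\eta$ is Lipschitz along $G_n(F_v)$, and $Y_j\eta$ is bounded.

Let $\beta$ be a smooth non-increasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $Y_j\varphi=0$, integration by parts gives
\[
\int_{G_n(F)\backslash G_n(\bbA)}\beta(\eta-t_0)\,\Delta\psi\,\overline\varphi\,dg=\sum_j\int_\frakS\beta'(\eta-t_0)\,Y_j\psi\ \overline{Y_j\eta\cdot\varphi}\ \frac{dg}{m(g)} .
\]
As $t_0\to\infty$, the left side tends to $\langle\Delta\psi,\varphi\rangle$.

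On the support of the right side, $t-t_0$ is bounded. Fix a small $\epsilon>0$. By \eqref{bound}, the region $\nu\ge\epsilon t_0$ contributes $o(1)$. On the remaining region $H_i-H_{i+1}\ge t_0/(2i)$. There $\eta=t$, and we may replace $\psi,\varphi$ by $\psi_P,\varphi_P$, with an error smaller than any power of $e^{-t_0}$ \cite[I.2.10]{MW}. By \eqref{sum}, the other central exponents of $\psi_P$ are at most $s_0-1/i$. By moderate growth on the Levi subgroup, they contribute $O(e^{(N'\epsilon-1/i)t_0})$ with $N'$ independent of $\epsilon$. For small $\epsilon$ the right side is therefore
\[
c_0\int_{\frakS,\ \nu<\epsilon t_0}\beta'(t-t_0)\,q'(t)\,|\varphi_P|^2\,\frac{dg}{m(g)}+o(1).
\]
The integrand is non-positive and $m$ is bounded. The measure $q'(t)|\varphi_P|^2dg$ is invariant under the positive scalars of $\GL_i(F_v)$, which translate $t$. So the integral stays below a negative constant.
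\end{proof}

\subsection{The case $s_k\le0$}

\begin{proof}[Proof of (1)]
Put $s_0=-s_k$ and $(A,B)=(r+1-k,n-k)$. The forms in $\calN$ have exponent $(-B,\dots,-A)$, so they are square-integrable. Thus $\calN$ is unitary and admissible. By Proposition \ref{local}(1), its $S$-component is $L$-isotypic.

By Proposition \ref{poles}, the series of weight $k$ have at most simple poles at $s_0$, and none if $\mu^2\ne1$. Proposition \ref{res}(a) and Proposition \ref{local}(1) show that the constant terms of their residues are $S$-holomorphic. Hence so are the residues. They generate a submodule $\calN'\subset\calN$, which is isomorphic to $L\otimes\im R_{n,k}$ if $\mu^2=1$.

Suppose $\calN'\ne\calN$. Choose an $S$-holomorphic $\varphi\ne0$ in $\calN$ orthogonal to $\calN'$, and write
\[
E(s,e^{(s+s_0)t}\varphi_P)=(s-s_0)^{-1}\psi'+\psi+\cdots .
\]
Then $\psi'\in\calN'$, and $\Delta\psi=-2is_0\psi'$ by \eqref{cas}. By \eqref{sum}, only the identity term of the constant term has central exponent $s_0$. It contributes $e^{2s_0t}\varphi_P$ to $\psi_P$. Lemma \ref{green} gives $\langle\psi',\varphi\rangle\ne0$, a contradiction.
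\end{proof}

\begin{proof}[Proof of (2)]
Let $W$ be the space of vectors of weight $k$ in $I_n(0,\mu,\pi)+I_n(0,\mu^{-1},\pi)$. By Proposition \ref{decomp}, it suffices to show that $h\in W$ is the constant term of an element of $\calN$ exactly when $M(0)h=h$. These vectors do occur, by \eqref{two}.

If any other vector occurs, we can subtract an Eisenstein series and obtain $\varphi\ne0$ with $\varphi_P\in W$ and $M(0)\varphi_P=-\varphi_P$. Let $\psi$ be the derivative of $E(s,e^{st}\varphi_P)$ at $s=0$. By \eqref{sum}, the part of $\psi_P$ with central exponent $0$ is
\[
\frac{d}{ds}\Big|_{s=0}\bigl(e^{st}\varphi_P+M(s)e^{st}\varphi_P\bigr)\in2t\,\varphi_P+W .
\]
But $\Delta\psi=0$ by \eqref{cas}, which contradicts Lemma \ref{green}.
\end{proof}

\subsection{The case $s_k>0$}

Here $(A,B)=(k-n,k-r-1)$, so that $A+B=2s_k$ and $B\in Z$. By Proposition \ref{poles}(3), $E(s,u\otimes f)$ is regular at $s_k$ in weight $k$. Proposition \ref{decomp} gives an exact sequence
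\begin{equation}\label{seq}
0\longrightarrow\calN_n(k^*,\mu^{-1},\pi)\longrightarrow\calN\longrightarrow L\otimes I^S .
\end{equation}
The second term of \eqref{rec} is
\begin{equation}\label{second}
c_{A,B}(z)\,E_{A,B-1}(u\otimes U^S_{A,B}f),
\end{equation}
and $c_{A,B}$ has a zero of order $\#S$.

\begin{proof}[Proof of (3)]
We claim that \eqref{second} vanishes at $z=0$. If $\mu^2\ne1$ or $\#S\ge2$, this follows from Lemma \ref{U} and Proposition \ref{poles}(1), (2). If $s_k\ge\frac32$, then $A+B\ge3$ and $B\ge2$, so $U^S_{A,B}$ is regular. If moreover $B\ge3$, then $B-2\in Z\cap[1-A,B-1]$. If $B=2$, then $k-r=3$ and $A\ge1>x_0$. Either way $E_{A,B-1}$ is regular by Proposition \ref{poles}, and the claim follows.

The first term of \eqref{rec} is the series for the same triple on $G_{n-1}$, where $s_k$ is larger by $\frac12$. By induction on $i$ we obtain
\begin{equation}\label{ct}
E(s_k,u\otimes f)_Q=u\otimes f .
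\end{equation}
So these Eisenstein series are $S$-holomorphic. The submodule they generate maps isomorphically onto $L\otimes I^S$ in \eqref{seq}.
\end{proof}

\begin{proof}[Proof of (4)]
The first term of \eqref{rec} satisfies \eqref{ct}. If $i=1$, the value of \eqref{second} is $c_{1,1}'(0)\,u\otimes R_{n,k}f$. If $i>1$, then $U^S_{A,B}$ is regular, and Proposition \ref{res}(b) applies to $(A,B-1)$. In both cases $R_{n,k}=R_{n,k-2}$, and
\begin{equation}\label{ct1}
E(1,u\otimes f)_Q=u\otimes f+c\,u\otimes R_{n,k}f,\qquad c\ne0 .
\end{equation}
The $S$-component of the second summand lies in the $K$-type $V_\lambda$ of $I_n(-1)$. It is $\frakp_-$-finite by Proposition \ref{local}(3). Hence $E(1,u\otimes f)\in\calN$, and the last map of \eqref{seq} is onto. By (1), its kernel is $L_{n,k-2}\otimes J$.

This kernel contains no non-zero vector of weight $k$. Indeed, such a vector would be square-integrable and killed by $\Delta$, hence $S$-holomorphic, hence of weight $k-2$. So $E(1,u\otimes f)$ is the only lift of weight $k$ of $u\otimes f$. By \eqref{ct1} and Proposition \ref{local}(1), it is $S$-holomorphic if and only if $R_{n,k}f=0$.

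Suppose $J\ne0$, and let $X\subset I_n(-1)$ be generated by $V_\lambda$. By Proposition \ref{local}(1), its only irreducible submodule is $L_{n,k-2}$. This submodule does not contain $V_\lambda$, as we have just seen. The second component of the constant term maps $\calN$ onto $X\otimes J$, and maps the kernel in \eqref{seq} onto $L_{n,k-2}\otimes J$. So $(X/L_{n,k-2})\otimes J$ is a non-zero quotient of $L\otimes I^S$. Since $V_\lambda$ occurs once in $X$, we get $X/L_{n,k-2}\cong L$. Now \eqref{ct1} identifies $\calN$ with the pull-back.
\end{proof}

\begin{proof}[Proof of (5)]
Here $k^*=k-1$ has the wrong parity, so $\calN$ embeds in $L\otimes I^S$. We must decide when $u\otimes f$ is the constant term of an $S$-holomorphic form. Put $\psi=E(\frac12,u\otimes f)$.

Assume first that $R_{n-1,k}f=0$. By \eqref{ct1} for $G_{n-1}$, the first term of \eqref{rec} has constant term $u\otimes f$. Moreover $U^S_{A,B}f$ has at most a simple pole. For $(A,B)\ne(0,1)$ this is Lemma \ref{U}, and for $(0,1)$ it holds because $R_{n-1,k}$ is then the residue of $M_1^S$. The value of \eqref{second} is therefore
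\[
c_{A,B}'(0)\,E_{A,-A}(u\otimes\Res_{z=0}U^S_{A,B}f).
\]
By \eqref{zero}, it vanishes exactly when $R_{n,k}f=0$. In that case $\psi_Q=u\otimes f$, and $\psi$ is the required form.

Conversely, let $\varphi\in\calN$ satisfy $\varphi_Q=u\otimes f$. Applying (4) to the restrictions to $G_{n-1}$ of the $K$-translates of $\varphi_{P_1}$, we get $R_{n-1,k}f=0$. Hence $(\psi-\varphi)_{P_1}$ is the value of \eqref{second}. Every exponent of $\psi-\varphi$ thus begins with a removal on the right. Since $A=1-i/2$ and $A+B=1$, the sums \eqref{sum} with $q\ge1$ are at most $\frac12p(p+1-i)-p<0$. So $\psi-\varphi$ is square-integrable. It is killed by $\Delta$, so it is $S$-holomorphic and lies in $\calN$. Its image in $L\otimes I^S$ is zero, so $\psi=\varphi$. Then \eqref{second} vanishes, and $R_{n,k}f=0$.
\end{proof}

\section{Application to the Siegel operator and theta series}

Throughout this section $\mu^2=1$, $n\ge r$ and $2k\le n+r+1$. Put
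\[
\calN_n=\calN_n(k,\mu,\pi),\qquad x=n+1-k,\qquad\chi=\mu|\cdot|^{-x}.
\]
By Theorem \ref{main}, $\calN_n$ is unitary and admissible. The adelic Siegel operator sends a form $\varphi$ on $G_{n+1}(\bbA)$ to $\Phi\varphi=\varphi_{P_1}|_{G_n(\bbA)}$; see \cite{H2} for its relation to the classical one.

\subsection{The image of the Siegel operator}

Let $\Pi\subset\calN_n$ be irreducible. For a place $w\notin S$, consider the standard intertwining operator
\[
\mu_w|\cdot|^y\rtimes\Pi_w\longrightarrow\mu_w|\cdot|^{-y}\rtimes\Pi_w .
\]
Let $d_w\ge0$ be the order of its pole at $y=x$, and let $\Pi_w^+$ be the image of its leading coefficient. For a finite set $T$ containing the archimedean and the ramified places, put
\[
e_T(\Pi)=\sum_{w\in T\setminus S}d_w-\ord_{y=x}\frac{L^T(y,\pi\times\mu)}{L^T(y+1,\pi\times\mu)},
\]
where $L^T$ is the partial standard $L$-function. Adding a place $w$ to $T$ changes $e_T(\Pi)$ by $d_w$ minus the order of the pole on the spherical vector. So $e_T(\Pi)$ does not decrease as $T$ grows.

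\begin{thm}\label{tower}
We always have $e_T(\Pi)\le\delta_{n,r}$. If $\calN_n=\bigoplus\Pi$ is a decomposition into irreducible subspaces, then
\[
\calN_{n+1}\cong\bigoplus_\Pi\ L_{n+1,k}\otimes\bigotimes_{w\notin S}\Pi_w^+,
\]
where the sum is over the $\Pi$ with $e_T(\Pi)=\delta_{n,r}$ for large $T$. The operator $\Phi$ maps each non-zero submodule of a summand onto the corresponding $\Pi$.

If $w$ is finite, $d_w$ is the largest $d$ such that $\Pi_w$ embeds in some $\chi_w^{\times d}\rtimes\tau$. For such $w$ and each $\Pi$ in the sum, $\Pi_w^+$ is the unique irreducible subrepresentation of $\chi_w\rtimes\Pi_w$.
\end{thm}

The formula for $d_w$ is a local statement, which we prove first. The description of intertwining operators through Jacquet modules is that of \cite[IV.1]{Wa}. The link with Jordan blocks is familiar from affine Hecke algebras of type A \cite{Kl}.

\begin{lem}\label{padic}
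Let $w$ be finite, $\xi$ a non-unitary character of $F_w^\times$, and $\tau$ an irreducible representation of $G_n(F_w)$. Let $d$ be maximal such that $\tau\subset\xi^{\times d}\rtimes\tau'$ with $\tau'$ irreducible. Then the standard intertwining operator
\[
\xi^{-1}|\cdot|^z\rtimes\tau\longrightarrow\xi|\cdot|^{-z}\rtimes\tau
\]
has a pole of order exactly $d$ at $z=0$.
\end{lem}

\begin{proof}
Let $J_\xi$ denote the generalized $\xi$-eigenspace of $\GL_1$ in the normalized Jacquet module along $P_1$. Let $\varpi\in\GL_1(F_w)$ be a uniformizer, and put $X=\xi(\varpi)^{-1}\varpi-1$.

Apply the geometric lemma to the family $\xi^{-1}|\cdot|^z\rtimes\tau$, over the local ring of $\bbC[q_w^{\pm z}]$ at $z=0$. The summand of its Jacquet module that specializes to $J_\xi$ has the submodule $\xi|\cdot|^{-z}\boxtimes\tau$, with quotient $\xi^{-1}|\cdot|^z\rtimes J_\xi(\tau)$. Under Frobenius reciprocity, the intertwining operator is the equivariant retraction onto this submodule, for generic $z$. If $X^e$ kills $J_\xi(\tau)$, the retraction is $(q_w^z-1)^{-e}X^e$. So the pole has order at most $e$, with equality exactly when $X^e\ne0$ on $J_\xi(\xi^{-1}\rtimes\tau)$.

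By the geometric lemma, $X^e$ kills $J_\xi(\xi^{\times e})$ for the group $\GL_e$. The preceding argument also applies to the operator
\[
\xi^{\times(e-1)}\times\xi|\cdot|^{-z}\longrightarrow\xi|\cdot|^{-z}\times\xi^{\times(e-1)}.
\]
By the Gindikin--Karpelevich formula, this operator has a pole of order $e-1$. Hence $X$ has nilpotency index exactly $e$ on $J_\xi(\xi^{\times e})$.

The maximality of $d$ gives $J_\xi(\tau')=0$. Let $\tau_1$ be a non-zero subrepresentation of $\xi^{\times e}\rtimes\tau'$. Since $\xi\ne\xi^{-1}$, we have $J_\xi(\tau_1)\subset J_\xi(\xi^{\times e})\rtimes\tau'$. On the other hand, the Jacquet module of $\tau_1$ for the inducing parabolic maps onto the irreducible representation $\xi^{\times e}\boxtimes\tau'$. So $X$ has index exactly $e$ on $J_\xi(\tau_1)$.

The index is therefore $d$ for $\tau$, and $d+1$ for an irreducible subrepresentation of $\xi\rtimes\tau$. The latter is a subquotient of $\xi^{-1}\rtimes\tau$. Thus $X^d\ne0$ on $J_\xi(\xi^{-1}\rtimes\tau)$, as required.
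\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Let $\widetilde M(y)$ be the global standard intertwining operator on the vectors of weight $k$ in $\mu|\cdot|^y\rtimes\calN_n$. Put $(A,B)=(r+1-k,n-k)$, so that $x=B+1$. Let $m=2$ if $A+B=0$, and $m=1$ otherwise. We claim that $\widetilde M$ has a pole of order at most $m$ at $x$, and that the image of the coefficient of $(y-x)^{-m}$ is the space of constant terms along $P_1$ of the forms of weight $k$ in $\calN_{n+1}$.

For $n=r$ this is Theorem \ref{main}(1). Let $n>r$. Let $\calE$ be the value of $E_{A,B}$ at $z=0$ if $A+B=0$, and its residue otherwise. By the proof of Theorem \ref{main}(1) and (2), $\calE$ maps the vectors of weight $k$ in $I_{A,B}(0)$ onto those in $\calN_n$. The sign change of the first coordinate commutes with the Weyl group of $G_n$. So the cocycle relation, applied to constant terms along $Q$, gives
\[
\widetilde M(y)\circ\calE=\calE\circ D(y)\circ M_1(y)\circ D'(y)
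\]
on $\mu|\cdot|^y\rtimes I_{A,B}(0)$. Here $D'$ moves $y$ to the right of $A,\dots,B$, and $D$ moves $-y$ back to the left.

At $y=x$, the representation of $\GL_{i+1}$ on which $D'$ acts is a twist of the space of densities on projective space. The local factors of $D'$ are then the integrals of these densities. Its unramified factor is $\zeta_F^T(y-B)/\zeta_F^T(y-A+1)$. So $D'$ has a simple pole, and its residue maps onto $I_{A,B+1}(0)$.

Next, $x>x_0$, so $M_1$ is regular at $x$. As in Lemma \ref{U}, if $A+B>0$, then $DM_1$ is regular at $x$, and its value is that of $U_{A,B+1}$ at $z=0$. If $A+B=0$, it has at most a simple pole, with residue $2\Res_{z=0}U_{A,B+1}$. By \eqref{rec} and the regularity of $E_{A+1,B+1}$, the coefficient of $(y-x)^{-m}$ in $\widetilde M(y)\calE f$ is therefore
\[
m\,\bigl(\Res_{z=0}E_{A,B+1}(\Res_{y=x}D'f)\bigr)_{P_1}.
\]
The claim follows from Theorem \ref{main}(1).

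Now $\widetilde M$ respects the decomposition $\calN_n=\bigoplus\Pi$, and on each summand it is an Euler product. The factors at $S$ are finite and non-zero at $x$, by Proposition \ref{cfn}. The factor outside $T$ is
\[
\frac{L^T(y,\pi\times\mu)}{L^T(y+1,\pi\times\mu)}\cdot\frac{\zeta_F^T(y-B)\,\zeta_F^T(y+A)}{\zeta_F^T(y-A+1)\,\zeta_F^T(y+B+1)} .
\]
The second quotient has a pole of order $m-\delta_{n,r}$. So on the vectors unramified outside $T$, the operator has a pole of order $m-\delta_{n,r}+e_T(\Pi)$. This proves the inequality and the decomposition. A non-zero submodule of $\chi\rtimes\Pi$ has non-zero evaluation at the identity, which gives the statement on $\Phi$.

Finally, let $w$ be finite. The formula for $d_w$ is Lemma \ref{padic}. The representation $\chi_w\rtimes\Pi_w$ has irreducible socle because $\chi_w\ne\chi_w^{-1}$ \cite[\S3]{AM}. For $\Pi$ in the sum, its submodule $\Pi_w^+$ is unitary, so it equals the socle.
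\end{proof}

\begin{rem}
At an archimedean place outside $S$, we describe $d_w$ and $\Pi_w^+$ only through the local intertwining operator. We do not claim that $\Pi_w^+$ is irreducible there.
\end{rem}

\subsection{Theta series}

Let $V$ be an anisotropic quadratic space over $F$ of even dimension, with discriminant character $\chi_V$. Let $\Theta_N(\sigma)$ be the theta lift to $G_N$ of an irreducible automorphic representation $\sigma$ of $\rmO(V)$. We have $\Phi\Theta_{N+1}(\sigma)=\Theta_N(\sigma)$, and $\GL_1$ acts on the constant terms along $P_1$ by $\chi_V|\cdot|^{\dim V/2}$.

We use the following theorem of Howe \cite{Ho} and Li \cite{Li}. \emph{Let $\Pi'$ be an irreducible space of square-integrable automorphic forms on $G_N(\bbA)$. Suppose that, at a real place $v$, the component $\Pi'_v$ is a theta lift from a positive definite space of dimension $m<N$. Then $\Pi'=\Theta_N(\sigma)$ for some $\sigma$ on a space $V$ of dimension $m$, which is determined by $\Pi'$ and positive definite at $v$.} In their terms, the theory of rank provides $V$ and the abstract representation $\sigma$, and the automorphic multiplicity of $\Pi'$ is at most that of $\sigma$. Since $V$ is anisotropic, the theta integrals attain this bound.

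\begin{cor}\label{theta}
Let $n>r$, and let $\Pi\subset\calN_n$ be irreducible. Let $T$ be a finite set containing the archimedean places and those where $\Pi$, $\pi$ or $\mu$ ramifies. Assume that $L^T(s,\pi\times\mu)$ does not vanish at $s=n+1-k$. Then $\Pi=\Theta_n(\sigma)$ for some $\sigma$ on a space $V$ with $\dim V=2k$ and $\chi_V=\mu$, positive definite at $S$. Moreover $\Theta_r(\sigma)$ is a non-zero subspace of $\pi$.
\end{cor}

\begin{proof}
Let $o(y)$ be the order of $L^T(s,\pi\times\mu)$ at $s=y$. Local intertwining operators do not vanish identically at any point. So Lemma \ref{rank1} gives $o(y)\ge o(y+1)$ for all integers $y\ge x$. Since $o(x)\le0$ and $o(y)=0$ for large $y$, all these orders vanish.

Hence $e_T(\Pi)\ge0$. By Theorem \ref{tower}, $\Pi$ is the image under $\Phi$ of an irreducible subspace of $\calN_{n+1}$ that is unramified outside $T$. Repeating this, we get $\Pi=\Phi^{N-n}\Pi'$ with $\Pi'\subset\calN_N$ irreducible and $N>\max(n,2k)$.

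For $v\in S$, the module $\Pi'_v=L(\omega_v,k,\dots,k)$ is unitary. Every unitary highest weight module of $\Sp_{2N}(\bbR)$ is a theta lift from a compact group $\rmO(m)$ \cite{EP}. The entries of its weight are then at least $m/2$, so $m\le2k<N$. By the theorem of Howe and Li, $\Pi'=\Theta_N(\sigma)$.

The group $\GL_1$ acts on the constant terms of $\calN_N$ along $P_1$ by $\mu|\cdot|^k$. So $\dim V=2k$ and $\chi_V=\mu$. Applying $\Phi^{N-n}$ and $\Phi^{N-r}$ gives the assertions.
\end{proof}

\begin{rem}
Suppose that $L^T(s,\pi\times\mu)$ is a product of $L$-functions of unitary cuspidal representations of general linear groups, as it is when $r=0$ or $\pi$ has a generic Arthur parameter. Then it has no zeros for $\mathrm{Re}\,s\ge1$ \cite{JS}. In this case $\calN_n(k,\mu,\pi)$ is a direct sum of theta lifts for every $n>r$ with $2k\le n+r+1$.
\end{rem}

\end{document}
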